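\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{microtype}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ga}{\Gamma_k}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}

\begin{document}
\title[Regularity for degenerate Hessian equations]
{Evans--Krylov and Schauder regularity for degenerate Hessian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
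\keywords{Degenerate $k$-Hessian equation, Evans--Krylov theorem,
Schauder estimates, Liouville theorem, scalar curvature.}

\begin{abstract}
We study admissible $C^{1,1}$ solutions of the $\sigma_k$ equation in
$\R^n$ whose H\"older density is allowed to vanish. For $k=2$ and
$k=n-1$ we show that the $n-k+1$ smallest eigenvalues of the Hessian
are continuous, and that the solution is $C^{2,\alpha}$ wherever one of
them is nonzero. The other $k-1$ eigenvalues can jump. As consequences,
entire solutions of $\sigma_k=0$ with bounded Hessian are quadratic
polynomials or convex cylinders, and mean-convex $C^{1,1}$ hypersurfaces
with nonnegative H\"older scalar curvature have continuous curvature tensor.
\end{abstract}

\maketitle

\section{Introduction}

We study the equation
\begin{equation}\label{eq:main}
 \sigma_k(D^2u)=f\ge0
\end{equation}
in a domain of $\R^n$, $n\ge3$, with no positive lower bound on $f$.

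The eigenvalues of a symmetric matrix $A$ are written
$\lambda_1\ge\dots\ge\lambda_n$, and $\sigma_j(A)$ is their $j$-th
elementary symmetric function. Put
\[
 \Ga=\{A:\sigma_j(A)>0,\ 1\le j\le k\},\qquad
 \cD=\{A\ge0:\rank A\le k-1\},
\]
and $d(A)=\dist(A,\cD)$. We call a $C^{1,1}$ function admissible if
its Hessian lies in $\overline\Ga$ almost everywhere.

On $\cD$ the operator $\sigma_k$ is not strictly elliptic, and every
convex $C^{1,1}$ function of $k-1$ variables solves \eqref{eq:main}
with $f=0$. So the Hessian of a solution need not be continuous. Our main
result says that all discontinuities take place within $\cD$. We allow
H\"older coefficients in order to include curvature equations.

\begin{theorem}\label{thm:main}
Let $k=2$ or $k=n-1$, and let $0<\alpha<1$. Let $a>0$ and $b$ be
symmetric matrix functions on $B_1$. Suppose that $u\in C^{1,1}(B_1)$ satisfies
\[
 W:=a\,D^2u\,a+b\in\overline\Ga,\qquad \sigma_k(W)=f
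 \qquad\text{a.e. in }B_1,
\]
where $|D^2u|$, $|a^{-1}|$ and the $C^\alpha$ norms of $a,b,f$ are at
most $M$. For every $\eps>0$ there is $r=r(n,\alpha,M,\eps)>0$ such
that, at each $x_0\in B_{1/2}$, one of the following holds:
\begin{enumerate}
\item[(i)] $d(W)\le\eps$ a.e.\ in $B_r(x_0)$;
\item[(ii)] $u\in C^{2,\alpha}(B_r(x_0))$ and
$[D^2u]_{C^\alpha(B_r(x_0))}\le1/r$.
\end{enumerate}
Consequently, if $\Psi$ is continuous and vanishes on $\cD$, then
$\Psi(W)$ has a continuous representative. Its modulus of continuity
in $B_{1/2}$ depends only on $n,\alpha,M$ and $\Psi$.
\end{theorem}

\begin{theorem}\label{thm:liouville}
Let $k=2$ or $k=n-1$, and let $u$ be an admissible solution of
$\sigma_k(D^2u)=0$ in $\R^n$ with $D^2u\in L^\infty(\R^n)$. Then either
$u$ is a quadratic polynomial or, after a rotation and the subtraction
of a linear function, $u$ is a convex function of $x_1,\dots,x_{k-1}$.
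\end{theorem}

By Theorem~\ref{thm:main}, the eigenvalues
$\lambda_k(W),\dots,\lambda_n(W)$ and all minors of $W$ of order at
least $k$ are continuous. Moreover, $u$ is $C^{2,\alpha}$ on the open
set $\{d(W)>0\}$, which contains $\{f>0\}$. The class of functions
$\Psi$ is optimal up to additive constants. Indeed, given
$A=\operatorname{diag}(\lambda_1,\dots,\lambda_{k-1},0,\dots,0)\in\cD$,
the function $\frac12\sum_{i<k}\lambda_i(x_i^+)^2$ solves
$\sigma_k=0$, and its Hessian takes both values $A$ and $0$ in every
neighborhood of the origin.

\begin{corollary}\label{cor:dirichlet}
Let $k=2$ or $k=n-1$, and let $\Om$ be a bounded uniformly
$(k-1)$-convex $C^{3,1}$ domain. Let $u$ be the admissible solution of
\eqref{eq:main} with $C^{3,1}$ boundary values, where
$f^{1/k}\in C^{1,1}(\overline\Om)$. Then
$\lambda_k(D^2u),\dots,\lambda_n(D^2u)$ are continuous in $\Om$, and
$u$ is $C^{2,\alpha}$ on $\{\lambda_k(D^2u)>0\}$ for every $\alpha<1$.
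\end{corollary}

\begin{corollary}\label{cor:scalar}
Let $\Sigma\subset\R^{n+1}$ be a $C^{1,1}$ hypersurface with
nonnegative mean curvature. Suppose that its scalar curvature agrees
a.e.\ with a nonnegative $C^\alpha$ function. Then the Riemann tensor
of $\Sigma$, defined a.e.\ by the Gauss equations, is continuous, and
$\Sigma$ is $C^{2,\alpha}$ near every point where this tensor is nonzero.
\end{corollary}

For smooth positive $f$, the Dirichlet problem was solved by Caffarelli,
Nirenberg and Spruck~\cite{CNS}. For positive H\"older density,
Lyu~\cite{Lyu} proved global $C^{2,\alpha}$ regularity when
$3\le k\le n-1$. Chen, Zhou and Zhu~\cite{CZZ} proved interior
$C^{2,\alpha}$ regularity when $k=2$, after Li and Wu~\cite{LW} had
treated constant density. Jin, Liu and Zhang~\cite{JLZ} gave a
criterion for interior regularity valid for all $k$. In these works a
Hessian bound and the lower bound on $f$ make the equation uniformly
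elliptic, so that the theorem of Evans~\cite{Evans} and
Krylov~\cite{Krylov82} applies.

When $f$ may vanish, the global $C^{1,1}$ estimate under the hypotheses
of Corollary~\ref{cor:dirichlet} is due to Krylov~\cite{Krylov95}, with
another proof by Ivochkina, Trudinger and Wang~\cite{ITW}. For
estimates under weaker conditions on $f$ see Lyu~\cite{LyuDeg}. For
$f=0$, Zhang and Zhou~\cite{ZZ} proved smoothness in uniformly convex rings with
constant boundary values, by showing that the Hessian stays away from
$\cD$. We know of no earlier continuity result for second derivatives
that allows the Hessian to reach $\cD$.

Our proof rests on the fact that $-\sigma_{k+1}(D^2u)$ is, up to a
gradient term, a subsolution of the linearization of $\sigma_k=0$. For
$k=n-1$ this follows by a Legendre transform from an inequality of
Gleason and Wolff~\cite{GW} for harmonic functions, which grew out of
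a theorem of Lewy~\cite{Lewy}. For $k=2$ and $n\ge4$ the inequality is
new and is the main point of the paper. The passage from a subsolution
to continuity follows the pattern used for the gradient in very
degenerate variational problems by Santambrogio and Vespri~\cite{SV}
and by Colombo and Figalli~\cite{CF}, and it uses Savin's small
perturbation theorem~\cite{Savin}.

Our results cover all $2\le k\le n-1$ only when $n\le4$. We have not
been able to treat $3\le k\le n-2$. The restriction on $k$ enters
only through Proposition~\ref{prop:algebra}. Also, the bound on $D^2u$
is a hypothesis of Theorem~\ref{thm:main}, so the theorem does not
contain those of~\cite{CZZ,Lyu}, and the modulus of continuity that we
obtain is not explicit.

Section~\ref{sec:constant} treats constant density, with estimates
that do not depend on the constant. Section~\ref{sec:holder} proves
the two theorems and the corollaries.

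\section{Estimates for constant density}\label{sec:constant}

From now on $k\in\{2,n-1\}$. For a function $\Psi$ of a symmetric
matrix, $\Psi^{ij}$ denotes its first derivatives and $\Psi''$ its
second differential. We use the Frobenius norm and write
\[
 F^{ij}=\sigma_k^{ij},\qquad
 Z(A)=F^{ij}(A)(A^2)_{ij}=\sigma_1(A)\sigma_k(A)-(k+1)\sigma_{k+1}(A).
\]
By G{\aa}rding's theory~\cite{Garding,CNS}, $(F^{ij})>0$ on $\Ga$, the
function $G=\sigma_k^{1/k}$ is concave and superadditive on
$\overline\Ga$, and $F^{ij}(A)B_{ij}\ge0$ for $A,B\in\overline\Ga$.

For a symmetric $3$-tensor $T$, put $T_l=(T_{ijl})_{i,j}$. We say that
$T$ is compatible with $A$ if $F^{ij}(A)T_{ijl}=0$ for all $l$. Let
$Z'T$ be the vector with components $Z^{ij}(A)T_{ijl}$, and define
\[
 \cB_\Psi(A,T)=F^{lm}\,\Psi''(T_l,T_m)-\Psi^{lm}\,\sigma_k''(T_l,T_m).
\]
Suppose that $v$ is smooth and $\sigma_k(D^2v)$ is constant, and let
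$L=F^{ij}(D^2v)\partial_{ij}$. Differentiating the equation once shows
that $D^3v$ is compatible with $D^2v$. Differentiating it twice gives
\begin{equation}\label{eq:L}
 L\bigl(\Psi(D^2v)\bigr)=\cB_\Psi(D^2v,D^3v).
\end{equation}

\subsection{An elementary inequality}

The next lemma controls the only negative term in $\cB_Z$ when $k=2$.

\begin{lemma}\label{lem:elementary}
Suppose $\sum\lambda_i=\sum\lambda_i^2=1$. Fix $l\ne1$, put
$\mu=\lambda_1$, $\nu=\lambda_l$ and $w=(3+\nu)/4$, and let $J$ be the
set of indices other than $1$ and $l$. Assume that $w<\mu<1$. Then
$\lambda_i<w$ for $i\in J$, and there is $\tau\in(0,1]$ such that
$h(t)=(1-\tau)t+\tau t^2$ satisfies
\begin{equation}\label{eq:elementary}
 \frac{h(\mu)^2}{\mu-w}-\sum_{i\in J}\frac{h(\lambda_i)^2}{w-\lambda_i}
 -\frac{4(1+h(\nu)^2)}{1-\nu}\ge c(n)(1-\mu)^2,
\end{equation}
where $c(n)>0$.
\end{lemma}

\begin{proof}
Let $\rho=(1-\nu^2)^{1/2}$ and $r=(\sum_J\lambda_i^2)^{1/2}$, so that
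$\mu^2+r^2=\rho^2$. We have
\begin{equation}\label{eq:wrho}
 2w^2-\rho^2=\tfrac18(1+3\nu)^2\ge0 .
\end{equation}
Hence $\mu+r\le\sqrt2\rho\le2w$, and
$w-\lambda_i\ge w-r\ge\mu-w>0$ for $i\in J$.

If $\nu\ge0$, take $\tau=1$. Since
\[
 0<\frac{4(\mu-w)}{1-\nu}=1-\frac{4(1-\mu)}{1-\nu}\le4\mu-3<1,
\]
the left side of \eqref{eq:elementary}, multiplied by $\mu-w<1$, is at least
\[
 \mu^4-(4\mu-3)-\sum_{i\ne1}\lambda_i^4
 \ge\mu^4-4\mu+3-(1-\mu^2)^2=2(1-\mu)^2 .
\]

Now let $\nu<0$, so that $1/2<w<3/4$. Put
\[
 \xi=\Bigl(\frac{1+\nu}{1-\nu}\Bigr)^{1/2},\qquad \tau=\min\{\xi^2,1/2\}.
\]
For $i\in J$ we have $|h(\lambda_i)|\le|\lambda_i|(1-\tau+\tau r)$.
So the sum over $J$ in \eqref{eq:elementary} is at most
$h(r)^2/(w-r)$. Also $\sqrt n\,r\ge\sum_J\lambda_i\ge1-\mu$. It
therefore suffices to prove that
\begin{gather}
 \frac{h(\rho)^2}{\rho-w}\ge\frac{4(1+h(\nu)^2)}{1-\nu},\label{eq:endpoint}\\
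 \frac{h(\mu)^2}{\mu-w}+\frac{h(r)^2}{r-w}
 \ge\frac{h(\rho)^2}{\rho-w}+c\,r^2,\label{eq:arc}
\end{gather}
with an absolute constant $c>0$.

\emph{Proof of \eqref{eq:endpoint}.} Let $\theta=4(\rho-w)/(1-\nu)$,
which is positive because $\rho\ge\mu>w$. In terms of $\xi$,
\[
 \nu=\frac{\xi^2-1}{1+\xi^2},\qquad \rho=\frac{2\xi}{1+\xi^2},\qquad
 \theta=1-2(1-\xi)^2\le1 .
\]
Let $h_s(t)=(1-s)t+st^2$ and
$\Phi(s)=h_s(\rho)^2-\theta(1+h_s(\nu)^2)$. We must show that
$\Phi(\tau)\ge0$. For $s=\xi^2$ one has $h_s(\nu)=-\nu^2$ and
\begin{align*}
 (1+\xi^2)^4\Phi(\xi^2)
 &=4\xi^2(1+2\xi^3-\xi^4)^2-\theta\bigl((1+\xi^2)^4+(1-\xi^2)^4\bigr)\\
 &=2(1-\xi)^4(1-\xi^2-2\xi^3)^2\ge0 .
\end{align*}
To cover the case $\xi^2>1/2$, we check that $\Phi$ is nonincreasing on
$[1/2,1]$. We have
\[
 \tfrac12\Phi'(s)=\theta\nu^2(1-\nu)\bigl(1-s(1-\nu)\bigr)
 -\rho^2(1-\rho)\bigl(1-s(1-\rho)\bigr).
\]
The ratio $(1-s(1-\nu))/(1-s(1-\rho))$ decreases in $s$ and equals
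$(1+\nu)/(1+\rho)$ at $s=1/2$. Since
$\nu^2(1-\nu^2)/(1+\rho)=\rho^2(1-\rho)$ and $0<\theta\le1$, it follows
that $\Phi'\le0$ on $[1/2,1]$.

\emph{Proof of \eqref{eq:arc}.} Parametrize the arc of the circle
$x^2+y^2=\rho^2$ from $(\rho,0)$ to $(\mu,r)$ by
$p=x+y\in[\rho,\mu+r]$. On this arc $x>w>y$. Put
\[
 \Xi(p)=\frac{h(x)^2}{x-w}+\frac{h(y)^2}{y-w},\qquad
 E(p)=2(x-w)(w-y)=\rho^2-2w^2+2wp-p^2 .
\]
Since $x-\rho$ and $h(y)^2$ are $O(y^2)$, we have $\Xi'(\rho)=0$.
Write $h(t)^2=(t-w)P(t)+h(w)^2$, where $P$ is a cubic with leading
coefficient $\tau^2$. Using
\[
 x^3+y^3=\tfrac32\rho^2p-\tfrac12p^3,\qquad
 \frac1{x-w}+\frac1{y-w}=\frac2p+\frac{2(2w^2-\rho^2)}{pE(p)},
\]
we find that
\[
 \Xi(p)=\frac{2h(w)^2}{p}-\frac{\tau^2}2p^3
 +\frac{2h(w)^2(2w^2-\rho^2)}{pE(p)}+\text{an affine function of }p .
\]
The functions $p$ and $E$ are positive and concave, so $1/(pE)$ is
convex. By \eqref{eq:wrho} the third term lies above its tangent line
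at $\rho$. Therefore
\[
 \Xi(p)-\Xi(\rho)\ge(p-\rho)^2\,
 \frac{4h(w)^2-\tau^2\rho^2p(p+2\rho)}{2\rho^2p}.
\]
From $\tau\le1/2$, $w<3/4$ and \eqref{eq:wrho} we get
$h(w)\ge\tau(w+w^2)\ge\frac73\tau w^2\ge\frac76\tau\rho^2$. From
$p\le\sqrt2\rho$ we get $p(p+2\rho)\le5\rho^2$. So the numerator is at
least $\frac{16}{49}h(w)^2$, and $h(w)\ge w/2\ge1/4$. Finally, at
$p=\mu+r$ one has $p-\rho=2\mu r/(p+\rho)\ge r/3$. This proves \eqref{eq:arc}.
\end{proof}

\subsection{A subsolution of the linearized equation}

We shall use the following theorem of Gleason and Wolff~\cite{GW}; see
also~\cite[Theorem~3.2]{LS}. If $\phi$ is harmonic and $D^2\phi$ is
nonsingular with exactly one negative eigenvalue, then
$\log|\det D^2\phi|$ is superharmonic.

\begin{proposition}\label{prop:algebra}
Let $\cK_0$ be a compact subset of $\partial\Ga\setminus\cD$. There is
a constant $N_0$ such that, for $A\in\cK_0$ and $T\ne0$ compatible with $A$,
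\begin{equation}\label{eq:algebra}
 (F^{ij}(A))>0,\qquad \cB_{\tr}(A,T)>0,\qquad
 \cB_Z(A,T)\ge-N_0|Z'T|^2 .
\end{equation}
\end{proposition}

\begin{proof}
We may take $A$ diagonal. For the second inequality it is enough to
show that
\begin{equation}\label{eq:strict}
 F^{ij}H_{ij}=0\quad\Longrightarrow\quad\sigma_k''(H,H)\le0,
 \text{ with equality only if }H\in\R A .
\end{equation}
Indeed, $\cB_{\tr}=-\sum_l\sigma_k''(T_l,T_l)$. If $T_l=e_lA$ for all
$l$, then $e_l\lambda_i=T_{iil}=T_{ili}=0$ for $i\ne l$. As
$\rank A\ge2$, this forces $T=0$.

\emph{The case $k=n-1$.} On $\overline{\Gamma_{n-1}}$ one has
$\lambda_{n-1}+\lambda_n\ge0$. Since $A\notin\cD$ and
$\sigma_{n-1}(A)=0$, this gives $\lambda_{n-1}>0>\lambda_n$. From
$\sigma_{n-1}(A)=\det A\,\tr A^{-1}$ we obtain $\tr A^{-1}=0$ and
$(F^{ij})=|\det A|A^{-2}>0$. If $F^{ij}H_{ij}=0$, then
$X=A^{-1}HA^{-1}$ is trace free and
\[
 -\sigma_{n-1}''(H,H)=2|\det A|
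 \Bigl(\sum_{i<j}(\lambda_i+\lambda_j)X_{ij}^2+\sum_i\lambda_iX_{ii}^2\Bigr).
\]
The relation $|\lambda_n|^{-1}=\sum_{i<n}\lambda_i^{-1}$ shows that
$\lambda_i+\lambda_j>0$ for $i<j$. By the Cauchy--Schwarz inequality it
also gives $|\lambda_n|X_{nn}^2\le\sum_{i<n}\lambda_iX_{ii}^2$, with
equality only if $\lambda_iX_{ii}$ is independent of $i$. This proves
\eqref{eq:strict}.

Since $T$ is compatible with $A$, the polynomial
\[
 \phi(p)=\frac12\sum_i\frac{p_i^2}{\lambda_i}
 -\frac16\sum_{i,j,l}\frac{T_{ijl}}{\lambda_i\lambda_j\lambda_l}\,p_ip_jp_l
\]
is harmonic. Its Legendre transform $v$, defined near the origin,
satisfies $\sigma_{n-1}(D^2v)=0$, $D^2v(0)=A$ and $D^3v(0)=T$. Because
$Lv_i=0$, in the coordinates $p=Dv$ we have $L=|\det D^2v|\Delta_p$.
Moreover $Z(D^2v)=n/|\det D^2\phi|$, which is subharmonic in $p$ by
the theorem of Gleason and Wolff. Now \eqref{eq:L} gives $\cB_Z(A,T)\ge0$.

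\emph{The case $k=2$.} By homogeneity we may assume $\tr A=|A|=1$.
Then $1-\lambda_1$ has a positive lower bound depending only on
$\cK_0$, and $F^{ii}=1-\lambda_i>0$. If $F^{ij}H_{ij}=0$, then
$\tr H=A_{ij}H_{ij}$, so $\sigma_2''(H,H)=(A_{ij}H_{ij})^2-|H|^2$. This
gives \eqref{eq:strict}.

Adding to $Z$ a polynomial multiple of $\sigma_2$ changes neither
$\cB_Z(A,T)$ nor $Z'T$. So we may compute with $(\tr A)^3-\tr A^3$ in
place of $Z$, and we find
\begin{equation}\label{eq:BZ}
 \tfrac13\cB_Z=\sum_l(1-\lambda_l)\Bigl((1-\lambda_l)(\tr T_l)^2
 +\sum_{i,j}(1+\lambda_l-\lambda_i-\lambda_j)T_{ijl}^2\Bigr).
\end{equation}
For three distinct indices, the total coefficient of $T_{ijl}^2$ in
\eqref{eq:BZ} is
\[
 2(1-\lambda_i-\lambda_j-\lambda_l)^2
 +4(1-\lambda_i^2-\lambda_j^2-\lambda_l^2)\ge0 .
\]
The other terms add up to $\sum_l(1-\lambda_l)Q_l$. Here, for fixed
$l$, we write $\nu=\lambda_l$, $w=(3+\nu)/4$, $X_i=T_{iil}$ and
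$S=\sum_iX_i$, and
\[
 Q_l=(1-\nu)(S^2+X_l^2)+4\sum_{i\ne l}(w-\lambda_i)X_i^2 .
\]
If $\lambda_1\le w$, which is always the case for $l=1$, then $Q_l\ge0$.

Otherwise take $\mu,J,\tau,h$ from Lemma~\ref{lem:elementary}, and let
$\kappa=c(n)(1-\mu)^2$. Compatibility means $S=\sum_i\lambda_iX_i$,
and $\zeta:=\frac13(Z'T)_l=S-\sum_i\lambda_i^2X_i$. Hence
\[
 h(\mu)X_1=S-h(\nu)X_l-\sum_{i\in J}h(\lambda_i)X_i-\tau\zeta .
\]
The Cauchy--Schwarz inequality gives
\[
 h(\mu)^2X_1^2\le
 \Bigl(\frac{1+h(\nu)^2}{1-\nu}
 +\sum_{i\in J}\frac{h(\lambda_i)^2}{4(w-\lambda_i)}+\frac\kappa4\Bigr)
 \Bigl(Q_l+4(\mu-w)X_1^2+\frac{4\zeta^2}{\kappa}\Bigr),
\]
where the second factor is a sum of nonnegative terms. By
\eqref{eq:elementary} the first factor is at most
$h(\mu)^2/(4(\mu-w))$. Thus $Q_l\ge-4\zeta^2/\kappa$, and summation
over $l$ gives the last inequality in \eqref{eq:algebra}.
\end{proof}

In particular, $(F^{ij})>0$ and $Z>0$ on $\overline\Ga\setminus\cD$,
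while $Z=0$ on $\cD$. In the rest of this section, a \emph{solution
with density $c$} is a smooth function $v$ with $D^2v\in\Ga$ and
$\sigma_k(D^2v)=c$, where $c>0$ is a constant.

\begin{lemma}\label{lem:subsolution}
Let $\cK$ be a compact subset of $\overline\Ga\setminus\cD$. There are
$N>0$ and numbers $\beta(c)\ge0$, tending to zero as $c\to0$, with the
following property. If $v$ is a solution with sufficiently small density
$c$ and $Y=Z(D^2v)+\beta(c)\Delta v$, then $Le^{NY}\ge0$ wherever
$D^2v\in\cK$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:algebra} to $\cK\cap\partial\Ga$. By
compactness there are $c_1>0$ and $\omega(c)\to0$ such that, for small $c$,
\[
 \cB_{\tr}(A,T)\ge c_1|T|^2,\qquad
 \cB_Z(A,T)\ge-N_0|Z'T|^2-\omega(c)|T|^2
\]
whenever $A\in\cK$, $\sigma_k(A)=c$ and $T$ is compatible with $A$.
Take $\beta=2\omega/c_1$. At points where $D^2v\in\cK$,
\eqref{eq:L} gives
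\[
 LY\ge-2N_0|DY|^2+(c_1\beta-\omega-2nN_0\beta^2)|D^3v|^2\ge-2N_0|DY|^2
\]
for small $c$. Choose $N$ so that $N(F^{ij})\ge2N_0I$ on $\cK$.
\end{proof}

\subsection{Third derivative estimates}

We use Savin's theorem~\cite[Theorem~1.1]{Savin} in the following
form. Let $\cF$ be nondecreasing on symmetric matrices, with
$\cF(0)=0$, and suppose that $\cF$ is $C^2$ and uniformly elliptic near
$0$. If $\cF(D^2\psi)=0$ in $B_1$ and $\|\psi\|_{L^\infty}$ is
sufficiently small, then $\|\psi\|_{C^{2,1/2}(B_{1/2})}$ is as small as
we wish. The smallness required depends on $\cF$ only through the size
of the neighborhood of $0$ and the ellipticity and $C^2$ bounds there.

\begin{lemma}\label{lem:flat}
Given $\eps,M>0$, there are $\delta,C>0$ with the following property.
Let $Q$ be a quadratic polynomial whose Hessian $A\in\overline\Ga$
satisfies $|A|\le M$ and $d(A)\ge\eps$. Let $v$ be a solution in $B_1$
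with density $c$, and suppose that
\[
 \eta:=\|v-Q\|_{L^\infty(B_1)}+|c-\sigma_k(A)|\le\delta .
\]
Then $|D^3v|\le C$ in $B_{1/4}$ and $|D^2v(0)-A|\le C\eta^{1/3}$.
\end{lemma}

\begin{proof}
For $c\ge0$ let
\[
 \cF_c(B)=\max\{t:B-tI\in\overline\Ga,\ \sigma_k(B-tI)\ge c\}.
\]
This is the smallest real root of $\sigma_k(B-tI)=c$. It is continuous
in $(B,c)$ and nondecreasing in $B$, and $\cF_c(D^2v)=0$. Since
$(F^{ij}(A))>0$, the implicit function theorem shows that near
$(A,\sigma_k(A))$ it is smooth in $(B,c)$ and uniformly elliptic in
$B$. The bounds are uniform because $A$ ranges over a compact set.

The matrix $A'=A-\cF_c(A)I$ satisfies $\cF_c(A')=0$ and
$|A'-A|\le C\eta$. Savin's theorem, applied to $\cF_c(A'+\cdot)$,
shows that $D^2v$ is close to $A'$ in $C^{1/2}(B_{1/2})$. Schauder
estimates for the differentiated equation then bound $D^3v$ in
$B_{1/4}$. Interpolation between $|v-Q|\le\eta$ and $|D^3v|\le C$
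gives the last assertion.
\end{proof}

\begin{lemma}\label{lem:alternative}
Given $z,M>0$, there is $\eta>0$ with the following property. Let $v$
be a solution in $B_1$, with any density, such that $|D^2v|\le M$ and
$m:=\sup_{B_1}Z(D^2v)\ge z$. Then
\[
 \sup_{B_{1/4}}Z(D^2v)\le m-\eta\qquad\text{or}\qquad
 \sup_{B_{1/4}}|D^3v|\le1/\eta .
\]
\end{lemma}

\begin{proof}
Suppose that both conclusions fail for solutions $v_j$ with
$\eta=1/j$. After subtracting affine functions and passing to a
subsequence, $v_j\to v$ uniformly, $m_j\to m\ge z$, and the densities
$c_j$ converge. If their limit is positive, the Hessians lie in a
compact subset of $\Ga$. The Evans--Krylov and Schauder estimates then
bound $D^3v_j$ in $B_{1/4}$, a contradiction. So $c_j\to0$.

Apply Lemma~\ref{lem:subsolution} with
$\cK=\{A\in\overline\Ga:|A|\le M,\ Z(A)\ge m/2\}$, and put
\[
 \psi_j=\min\Bigl\{\sup_{B_1}e^{NY_j}-e^{NY_j},\ \kappa\Bigr\},\qquad
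 \kappa=\tfrac12\bigl(e^{Nm}-e^{Nm/2}\bigr).
\]
Note that $Y_j-Z(D^2v_j)\to0$ uniformly. So for large $j$ we have
$D^2v_j\in\cK$ wherever $\psi_j<\kappa$. The coefficients $F^{ij}$ are
uniformly elliptic on $\cK$. Hence $\psi_j\ge0$ satisfies
$\mathcal M^-(D^2\psi_j)\le0$ in $B_1$ in the viscosity sense, for a
Pucci operator $\mathcal M^-$ independent of $j$. Since the first
conclusion fails, $\inf_{B_{1/4}}\psi_j\to0$. The weak Harnack
inequality~\cite[Theorem~4.8]{CC} now gives
\begin{equation}\label{eq:measure}
 Z(D^2v_j)\to m\qquad\text{in measure on }B_{1/2}.
\end{equation}

Let $\cK_0=\cK\cap\partial\Ga$ and
$\widehat F(B)=\min_{A\in\cK_0}F^{ij}(A)B_{ij}$. This operator is
concave and uniformly elliptic. It vanishes on $\cK_0$, because it is
nonnegative on $\overline\Ga$ and $F^{ij}(B)B_{ij}=k\sigma_k(B)$. By
\eqref{eq:measure} and $c_j\to0$, the bounded functions
$\widehat F(D^2v_j)$ tend to zero in $L^n(B_{1/2})$. The
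Alexandrov--Bakelman--Pucci estimate shows that $v$ is a viscosity
solution of $\widehat F(D^2v)=0$ in $B_{1/2}$. By the Evans--Krylov
theorem, $v\in C^2(B_{1/2})$. The $W^{2,\delta}$
estimate~\cite[Proposition~7.4]{CC}, applied to $v_j-v$, shows that
$D^2v_j\to D^2v$ locally in measure. Hence $D^2v\in\cK_0$ throughout
$B_{1/2}$.

For $x\in\overline{B_{1/4}}$ let $Q_x$ be the second order Taylor
polynomial of $v$ at $x$. If $\rho$ is small and fixed and $j$ is
large, Lemma~\ref{lem:flat} applies, after rescaling, to $v_j$ and
$Q_x$ in $B_\rho(x)$ for every such $x$. It gives
$|D^3v_j|\le C/\rho$ in $B_{1/4}$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:constant}
Given $\eps,M>0$, there is $\rho>0$ with the following property. If
$v$ is a solution in $B_1$, with any density, such that $|D^2v|\le M$
and $d(D^2v(0))\ge\eps$, then $|D^3v|\le1/\rho$ in $B_\rho$.
\end{proposition}

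\begin{proof}
We have $Z(D^2v(0))\ge z$ for some $z=z(n,\eps,M)>0$. So
Lemma~\ref{lem:alternative} applies to $16^iv(4^{-i}\cdot)$ for every
$i\ge0$. Since $Z(D^2v)\le C(n,M)$, its first conclusion can hold for
at most $C(n,M)/\eta$ values of $i$. The second conclusion therefore
holds for some $i\le C(n,M)/\eta$.
\end{proof}

\section{Estimates for H\"older density}\label{sec:holder}

Let $u$ be as in Theorem~\ref{thm:main}. Put $g=f^{1/k}$ and
$\gamma=\alpha/k$, so that $g\in C^\gamma$. Constants $C$ depend only
on $n,\alpha,M$, and constants $C_\eps$ depend also on $\eps$. As
in~\cite{JLZ,Lyu}, we compare smooth solutions at successive scales.

\subsection{Smooth approximation}

The next estimate is stated in~\cite[Lemma~2.3]{JLZ}, where it is
attributed to Trudinger. We include the proof for constant density.
Write $q(y)=|y|^2-1$.

\begin{lemma}\label{lem:ball}
Let $\varphi\in C^\infty(\overline{B_1})$, and let $g_0>0$ be a
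constant. Let $V$ be the smooth admissible solution of $G(D^2V)=g_0$
in $B_1$ with $V=\varphi$ on $\partial B_1$, which exists
by~\cite{CNS}. Then
\[
 (1-|y|^2)|D^2V|\le C(n)K,\qquad K=g_0+\|D^2\varphi\|_{L^\infty}.
\]
\end{lemma}

\begin{proof}
Let $P=(\delta_{ij}-y_iy_j)\partial_{ij}$ and
$L_G=G^{ij}(D^2V)\partial_{ij}$. We have $L_GV=g_0$ and $L_GV_i=0$.
Concavity gives $(L_GV_{ij})\ge0$ and $L_Gq\ge2G(I)\ge2$. Hence
$L_G(PV)\ge-2g_0$, and $PV+g_0q$ attains its maximum on $\partial B_1$.

By comparison, $V\ge\varphi+C(n)Kq$. So on $\partial B_1$,
\[
 PV=P\varphi+(n-1)\,y\cdot D(V-\varphi)\le C(n)K .
\]
Thus $PV\le C(n)K$ in $B_1$. Finally, $|D^2V|\le\Delta V$ because
$\Ga\subset\Gamma_2$, and so $PV\ge(1-|y|^2)|D^2V|$.
\end{proof}

For $x\in B_{3/4}$ and small $t>0$, define on $B_2$
\[
 U_{x,t}(y)=\frac{u(x+ta(x)y)-u(x)-tDu(x)\cdot a(x)y}{t^2}
 +\frac12\,y\cdot b(x)y .
\]
Then $\|U_{x,t}\|_{C^{1,1}}\le C$, and
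\begin{equation}\label{eq:frozen}
 |D^2U_{x,t}(y)-W(x+ta(x)y)|\le Ct^\alpha\qquad\text{for a.e. }y\in B_2 .
\end{equation}
Let $V_{x,t}$ be the solution in Lemma~\ref{lem:ball} with
$g_0=g(x)+t^\gamma$, where $\varphi$ is the mollification of $U_{x,t}$
at scale $t$. Put
\[
 A_t(x)=D^2V_{x,t}(0).
\]

\begin{lemma}\label{lem:approx}
We have $|D^2V_{x,t}|\le C$ in $B_{1/2}$ and
$|V_{x,t}-U_{x,t}|\le Ct^\gamma$ in $B_1$.
\end{lemma}

\begin{proof}
The first bound is Lemma~\ref{lem:ball}. Drop the subscripts, and
suppose that $U+\Lambda t^\gamma q-V$ has an interior maximum, where
$\Lambda$ is large. By Bony's maximum principle~\cite{Bony} and
\eqref{eq:frozen}, there is a set of positive measure on which
$D^2V\ge W+\Lambda t^\gamma I$, with $W$ evaluated at $x+ta(x)y$. On
this set
\[
 g(x)+t^\gamma=G(D^2V)\ge G(W)+\Lambda t^\gamma\ge g(x)+(\Lambda-C)t^\gamma,
\]
which is impossible for large $\Lambda$. In the same way, an interior
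maximum of $V+\Lambda t^\gamma q-U$ would give
$W\ge D^2V+\Lambda t^\gamma I$ on a set of positive measure, which is
also impossible. Since $|V-U|\le Ct$ on $\partial B_1$, the second
bound follows.
\end{proof}

\subsection{Comparison of nearby scales}

\begin{lemma}\label{lem:scales}
Let $\eps>0$, and let $t$ be sufficiently small in terms of
$n,\alpha,M,\eps$. Suppose that $x,x'\in B_{3/4}$, $|x-x'|\le t^2$ and
$t/2\le t'\le t$. If one of the numbers $d(A_t(x))$, $d(A_{t'}(x'))$
is at least $\eps/2$, then
\[
 |A_t(x)-A_{t'}(x')|\le C_\eps t^{\gamma/9}.
\]
\end{lemma}

\begin{proof}
Let $s=t'/t$. Then $s^{-2}U_{x,t}(sy)=U_{x,t'}(y)$. Also
$|U_{x,t'}-U_{x',t'}|\le Ct^\alpha$ in $B_1$, because $Du$ is Lipschitz
and $a,b$ are H\"older continuous. By Lemma~\ref{lem:approx}, the two
solutions $s^{-2}V_{x,t}(s\,\cdot)$ and $V_{x',t'}$ have bounded
Hessians in $B_{1/2}$ and differ there by at most $Ct^\gamma$. Their
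densities also differ by at most $Ct^\gamma$.

By hypothesis, Proposition~\ref{prop:constant} applies to one of these
solutions after a fixed rescaling. Let $Q$ be its second order Taylor
polynomial at the origin, and let $\theta=t^{\gamma/3}$. The other
solution differs from $Q$ by at most $C_\eps\theta^3$ in $B_\theta$.
Rescale $B_\theta$ to $B_1$ and apply Lemma~\ref{lem:flat} with
$\eta\le C_\eps\theta$.
\end{proof}

\subsection{Schauder estimates}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $t_i=2^{-i}t_0$. Choose $t_0<1/4$ so small that
Lemma~\ref{lem:scales} applies for $t\le t_0$ and
$C_\eps\sum_{i\ge0}t_i^{\gamma/9}\le\eps/8$.

Let $x_1\in B_{5/8}$ be a point where $Du$ is differentiable, the
equation holds, and $d(W(x_1))>\eps$. As $t\to0$, both $U_{x_1,t}$ and
$V_{x_1,t}$ converge uniformly in $B_1$ to $\frac12y\cdot W(x_1)y$. By
Lemma~\ref{lem:flat}, $A_t(x_1)\to W(x_1)$.

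Fix $x$ with $|x-x_1|\le t_0^2$. Starting from a large $j$, apply
Lemma~\ref{lem:scales} successively along the chain
\[
 (x_1,t_j),\ (x_1,t_{j-1}),\ \dots,\ (x_1,t_0),\ (x,t_0),\ (x,t_1),\ \dots .
\]
The errors add up to at most $3\eps/8$, so the hypothesis of that
lemma persists at every step. We conclude that
$d(A_{t_i}(x))\ge\eps/2$ for all $i$.

By Proposition~\ref{prop:constant} and Lemma~\ref{lem:approx}, the
function $U_{x,t_i}$ is within $C_\eps t_i^\gamma$ of a quadratic
polynomial on the ball of radius $t_i^{\gamma/3}$. Thus $u$ is within
$C_\eps t_i^{2+\gamma}$ of a quadratic polynomial on the ball about $x$
of radius $t_i^{1+\gamma/3}/C$. These radii form a geometric sequence.
Campanato's characterization of H\"older spaces therefore gives
\[
 [D^2u]_{C^\beta(B_{t_0^2/2}(x_1))}\le C_\eps,\qquad
 \beta=\frac{\gamma}{3+\gamma}.
\]
On a smaller ball, whose radius depends only on $n,\alpha,M,\eps$, we
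then have $d(W)\ge\eps/2$. So the coefficients $F^{ij}(W)$ are
uniformly elliptic there.

It remains to raise the exponent to $\alpha$. For $x$ in this ball,
Taylor's formula for $\sigma_k$ at $W(x)$ gives
\[
 F^{ij}(W(x))\bigl[a(x)\bigl(D^2u(y)-D^2u(x)\bigr)a(x)\bigr]_{ij}
 =O(|y-x|^{\beta'}),\qquad \beta'=\min\{\alpha,2\beta\}.
\]
The pointwise Schauder estimate for operators with constant
coefficients gives a $C^{2,\beta'}$ expansion of $u$ at $x$, with
bounds uniform in $x$. Hence $[D^2u]_{C^{\beta'}}\le C_\eps$ on the
ball of half the radius. After finitely many steps we obtain
$[D^2u]_{C^\alpha(B_{2r}(x_1))}\le1/r$ for some
$r=r(n,\alpha,M,\eps)<1/8$.

If (i) fails at $x_0$, then $B_r(x_0)$ contains such a point $x_1$,
and (ii) follows.

Finally, let $\omega$ be a modulus of continuity of $\Psi$ on a large
ball of matrices. For $s\le r$, the essential oscillation of $\Psi(W)$
on $B_s(x_0)$ is at most $2\omega(\eps)$ in case (i), and at most
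$\omega(C_\eps s^\alpha)$ in case (ii). It therefore tends to zero
with $s$, uniformly in $x_0\in B_{1/2}$. Continuity in all of $B_1$
follows by rescaling.
\end{proof}

\subsection{Entire solutions and hypersurfaces}

\begin{proof}[Proof of Theorem~\ref{thm:liouville}]
Suppose first that $d(D^2u)>\eps$ on a set of positive measure, for
some $\eps>0$. Apply Theorem~\ref{thm:main} to $R^{-2}u(R\,\cdot)$,
with $\alpha=1/2$ and $x_0=0$. For large $R$ alternative (i) fails, so
\[
 [D^2u]_{C^{1/2}(B_{rR})}\le r^{-1}R^{-1/2}.
\]
Letting $R\to\infty$ shows that $u$ is a quadratic polynomial.

Otherwise $D^2u\in\cD$ a.e., and $u$ is convex. We claim that the
affine hull of $Du(\R^n)$ has dimension at most $k-1$, which gives the
stated form of $u$. If not, the convex hull of finitely many gradients
contains a $k$-dimensional ball. After a rotation and the subtraction
of a linear function, we then have $u\ge\delta|x'|-C$ for some
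$\delta>0$, where $x=(x',x'')\in\R^k\times\R^{n-k}$. For large $R$, the
function
\[
 u-\frac{\delta}{2R}|x'|^2+|x''|^2
\]
attains its minimum over $\{|x'|\le R\}$ at an interior point. By
Bony's maximum principle, $D^2_{x'}u$ is positive definite on a set of
positive measure. This contradicts $\rank D^2u\le k-1$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:dirichlet} and~\ref{cor:scalar}]
In Corollary~\ref{cor:dirichlet} we have $u\in C^{1,1}(\overline\Om)$
by~\cite{ITW,Krylov95}. Theorem~\ref{thm:main} applies on interior
balls, with $a=I$ and $b=0$.

In Corollary~\ref{cor:scalar}, write $\Sigma$ locally as the graph of
a $C^{1,1}$ function $u$. In a Lipschitz orthonormal frame its second
fundamental form is $W=a\,D^2u\,a$, where
\[
 a=(1+|Du|^2)^{-1/4}(I+Du\otimes Du)^{-1/2}
\]
is Lipschitz. The hypotheses say that $W\in\overline{\Gamma_2}$ and
$\sigma_2(W)\in C^\alpha$. The components of the Riemann tensor are the
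$2\times2$ minors of $W$, which vanish on $\cD$. Apply
Theorem~\ref{thm:main} with $k=2$.
\end{proof}

\end{document}
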